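\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usetikzlibrary{arrows.meta,decorations.markings}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\dist}{\textnormal{\textsf{dist}}}

\begin{document}

\title{Curves and Verticals: A Short Proof of the Characterization of\\ Directed Okamura-Seymour Quasi-metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\begin{abstract}
Which quasi-metrics on a set $T$ of terminals are the shortest-path distances of a planar directed graph that has the terminals on its outer face, in a prescribed circular ordering? Chen and Tan proved that these are exactly the quasi-metrics with the Monge property, and that $O(|T|^6)$ vertices suffice. We give a short and elementary proof of their theorem. It also lowers the number of vertices to $2|T|^2$, which is optimal up to a constant factor.

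The graph is explicit: we plot each row of the distance matrix as a polygonal curve, and add one vertical segment above each terminal. The edge lengths are given by a formula. Both their correctness and the size bound follow from one monotonicity property of the curves.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

This paper concerns the realization of directed distances by planar graphs. A \emph{quasi-metric} on a finite set $T$ of \emph{terminals} is a function $D:T\times T\to[0,\infty)$ that vanishes exactly on the pairs $(t,t)$ and satisfies $D(r,t)\le D(r,s)+D(s,t)$ for all $r,s,t\in T$. It need not be symmetric.

Let $\sigma$ be a circular ordering of $T$. A \emph{directed Okamura-Seymour instance} with ordering $\sigma$ is a directed graph $G$ with nonnegative edge lengths and $T\subseteq V(G)$, drawn without crossings in a disc so that the terminals lie on the boundary in the order $\sigma$. It \emph{realizes} $D$ iff $\dist_G(s,t)=D(s,t)$ for all $s,t\in T$, where $\dist_G(s,t)$ is the length of a shortest directed path from $s$ to $t$.

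Two paths in a disc must meet if their endpoints alternate on the boundary, and this restricts the quasi-metrics that can be realized. We say that $D$ has the \emph{Monge property} with respect to $\sigma$ iff
\begin{equation}\label{eq: monge}
D(a,c)+D(b,d)\ \ge\ D(a,d)+D(b,c)
\end{equation}
for all distinct terminals $a,b,c,d$ that appear in $\sigma$ in this order. For symmetric distances and undirected graphs, this property characterizes realizability \cite{HLST88,CO20}. Chen and Tan \cite{CT25} proved that it does so for directed graphs as well, and that $O(|T|^6)$ vertices are enough. Their proof is existential, and it is much longer than the undirected proofs.

\subsection{Our Results}

We give a direct proof of the main theorem of Chen and Tan \cite[Theorem 1]{CT25}, in the following stronger form.

\begin{theorem}\label{thm: main}
Let $D$ be a quasi-metric on $T$ and let $\sigma$ be a circular ordering of $T$. Some directed Okamura-Seymour instance with ordering $\sigma$ realizes $D$ iff $D$ has the Monge property with respect to $\sigma$. In that case there is such an instance on at most $2|T|^2$ vertices, and it can be computed from $D$ and $\sigma$ with $O(|T|^3)$ arithmetic operations and comparisons.
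\end{theorem}

The proof relies on no earlier realization result. The quadratic bound is best possible up to a constant factor (Observation~\ref{obs: lower}).

\medskip
\noindent\textbf{Remark.} Chen and Tan note that their theorem extends to quasi-metrics that take the value $+\infty$, with all inequalities read in $[0,+\infty]$. We obtain this extension in Section~\ref{sec: infinite}, again with at most $2|T|^2$ vertices.

\paragraph{Related Work.}
To our knowledge, \cite{CT25} contains the only earlier proof of the directed characterization. Le, Tierno and Yang \cite{LTY26} turned it into a polynomial-time construction, which relies on the key existence claim of \cite{CT25} and uses the ellipsoid method. Chen and Tan also give a separate algorithm for finding $\sigma$ when it is not prescribed; we do not revisit that algorithm.

Explicit constructions were known in two related settings. Chang and Ophelders \cite{CO20} realize symmetric Monge distances by undirected graphs of optimal, quadratic size (see \cite{CPT26} for realizations with the fewest edges). Gaubert and Niv \cite{GN18} realize Monge matrices by acyclic planar networks with real weights, in which all sources are on one side and all sinks on the other.

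Some of our tools are borrowed. Kaplan, Mozes, Nussbaum and Sharir \cite{KMNS12} view the rows of a Monge matrix as pseudo-lines in order to build data structures. Removing negative weights by a potential is the reweighting used in Johnson's algorithm \cite{Joh77}. Our potentials were suggested by tropical segments \cite{DS04} and directed tight spans \cite{HK10}, although we need no result about either.

\subsection{Technical Overview}

\subsubsection*{Comparison with the previous proof}

Chen and Tan show by an example that no fixed graph with fixed shortest paths can realize all Monge quasi-metrics. They therefore insert the shortest paths one at a time and leave the edge lengths to a linear program. To show that the next path can always be inserted, they combine certificates of infeasibility through an induction over its partial drawings, with an extended case analysis. A further uncrossing argument bounds the size.

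Our graph also depends on $D$, but it can be read off from a plot of $D$. There is no linear program, induction or uncrossing step.

\subsubsection*{Riding along curves, and dropping along verticals}

Number the terminals $1,\ldots,k$ along $\sigma$. Plot row $s$ of $D$ as a curve $\gamma_s$, shifted vertically so that it ends at the point $(k,0)$. By the triangle inequality, $\gamma_t$ is a lowest curve on the line $x=t$, and we put terminal $t$ at that point of $\gamma_t$. A path may \emph{ride} any curve $\gamma_s$ in the direction away from terminal $s$, and it may \emph{drop} along any line $x=t$. See Figure~\ref{fig: graph}.

The intended route from $r$ to $t$ rides $\gamma_r$ to the line $x=t$ and then drops to $t$. The Monge property implies that

\begin{center}
\emph{riding a curve never takes us deeper below any other curve.}
\end{center}

\noindent So a path from $r$ can gain depth below $\gamma_r$ only by dropping, and no path from $r$ to $t$ drops less than the intended route. That route drops by $D(s,t)-D(s,k)+D(t,k)$ with $s=r$. This is the desired distance up to one term for each endpoint, and a potential removes these two terms.

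\begin{figure}[ht]
\centering
$D=\begin{pmatrix}0&4&6&3\\5&0&3&6\\7&4&0&4\\4&6&5&0\end{pmatrix}$\qquad
\begin{tikzpicture}[x=2.7cm,y=0.42cm,baseline=0pt,
  arr/.style={postaction={decorate},decoration={markings,mark=at position 0.62 with {\arrow{Stealth}}}}]
\foreach \i/\ya/\yb in {1/4/3,1/3/-1,1/-1/-3,2/6/1,2/1/0,2/0/-6,3/5/3,3/3/-3,3/-3/-4}
  {\draw[gray,arr] (\i,\ya)--(\i,\yb);}
\draw[thick,red,arr] (1,-3)--(2,1);
\draw[thick,red,arr] (2,1)--(3,3);
\draw[thick,red,arr] (3,3)--(4,0);
\draw[thick,blue,arr] (2,-6)--(1,-1);
\draw[thick,blue,arr] (2,-6)--(3,-3);
\draw[thick,blue,arr] (3,-3)--(4,0);
\draw[thick,green!50!black,arr] (3,-4)--(2,0);
\draw[thick,green!50!black,arr] (2,0)--(1,3);
\draw[thick,green!50!black,arr] (3,-4)--(4,0);
\draw[thick,violet,arr] (4,0)--(3,5);
\draw[thick,violet,arr] (3,5)--(2,6);
\draw[thick,violet,arr] (2,6)--(1,4);
\foreach \i/\ya in {1/4,1/3,1/-1,2/6,2/1,2/0,3/5,3/3,3/-3,1.222/-2.111,1.857/0.429,2.857/-3.429}
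  {\fill (\i,\ya) circle (1.4pt);}
\foreach \i/\ya in {1/-3,2/-6,3/-4,4/0}
  {\fill (\i,\ya) circle (2.8pt); \node[below=3pt] at (\i,\ya) {$p_{\i}$};}
\node[red] at (2.45,2.8) {$\gamma_1$};
\node[blue] at (1.45,-4.3) {$\gamma_2$};
\node[green!50!black] at (2.55,-1.1) {$\gamma_3$};
\node[violet] at (2.5,6.4) {$\gamma_4$};
\end{tikzpicture}
\caption{A Monge quasi-metric and its graph. Terminal $t$ is the point $p_t$.}\label{fig: graph}
\end{figure}

\section{Preliminaries}

Throughout, $T=\set{1,\ldots,k}$ is numbered clockwise along $\sigma$. We assume that $k\ge 2$, as the case $k=1$ is trivial. For a real number $z$, we write $z^+=\max\set{z,0}$.

\paragraph{Necessity of the Monge property.}
Suppose that an instance with ordering $\sigma$ realizes $D$, and let $a,b,c,d$ appear in this order. A shortest $a$-$c$ path and a shortest $b$-$d$ path share a vertex. Exchanging their suffixes at this vertex gives an $a$-$d$ walk and a $b$-$c$ walk of the same total length, which proves \eqref{eq: monge}. From now on we assume that $D$ has the Monge property.

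\paragraph{Differences of rows.}
Replacing $(a,b,c,d)$ by $(b,a,d,c)$ does not change \eqref{eq: monge}, so \eqref{eq: monge} also holds when $a,b,c,d$ appear counter-clockwise. We will use it in the following form.

\begin{observation}\label{obs: arcs}
Let $r\ne s$ be terminals. As $t$ moves from $s$ to $r$ along either arc of $\sigma$, the difference $D(r,t)-D(s,t)$ does not increase.
\end{observation}
\begin{proof}
Let $t$ come before $t'$ on the arc. We need $D(r,t)+D(s,t')\ge D(r,t')+D(s,t)$. If $t=s$ or $t'=r$, this is a triangle inequality. Otherwise it is \eqref{eq: monge} for $(r,s,t,t')$.
\end{proof}

\section{Preparation: Curves and Verticals}

\subsection{The rows as curves}

For each terminal $s$, define $h_s:[0,k]\to\mathbb{R}$ by setting $h_s(0)=0$ and
\[
h_s(t)=D(s,t)-D(s,k)\qquad\text{for } t=1,\ldots,k,
\]
and interpolating linearly between consecutive integers. The \emph{curve} $\gamma_s$ is the plot of $h_s$ over $[1,k]$, and $p_s=(s,h_s(s))$ is its point on the line $x=s$. The triangle inequality $D(s,k)\le D(s,t)+D(t,k)$ says that
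\begin{equation}\label{eq: lowest}
h_t(t)\le h_s(t)\qquad\text{for all } s,t\in T,
\end{equation}
so no curve passes below $p_t$. The next lemma is the key property of the curves.

\begin{lemma}\label{lem: depth}
For all $r,s\in T$, the value $(h_r(x)-h_s(x))^+$ does not increase as $x$ moves away from $s$, in either direction.
\end{lemma}
\begin{proof}
Assume that $r\ne s$, and let $g=h_r-h_s$. Since $g(0)=g(k)=0$, we may regard $g$ as a function on the circle obtained from $[0,k]$ by identifying its ends. At the terminals, $g(t)$ equals $D(r,t)-D(s,t)$ plus a constant, and between them $g$ is linear. So by Observation~\ref{obs: arcs}, $g$ is non-increasing along both arcs from $s$ to $r$.

Now move $x$ from $s$ to either end of $[0,k]$. Until $x$ meets $r$, the value $g(x)$ does not increase. If $x$ meets $r$, then from there on it travels backwards along the other arc, so $g(x)$ does not decrease. As its final value is $0$, we have $g(x)^+=0$ on all of this second part.
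\end{proof}

\subsection{The graph}

Each curve consists of $k-1$ straight \emph{pieces}, one over each interval $[i,i+1]$. Two pieces over the same interval either coincide or share at most one point. A \emph{crossing} is a point with non-integer $x$-coordinate that lies on two pieces that do not coincide.

The vertices of $G$ are the crossings and the points $(t,h_s(t))$ for $s,t\in T$. Terminal $t$ is the vertex $p_t$. There are two kinds of edges:
\begin{itemize}
\item \emph{curve edges}: for each $s\in T$, we join consecutive vertices on $\gamma_s$, directed away from $p_s$; and
\item \emph{vertical edges}: for each $t\in T$, we join consecutive vertices on the line $x=t$, directed downwards.
\end{itemize}
Coinciding pieces carry the same vertices, so they only produce parallel or antiparallel edges, which can be drawn side by side. Thus $G$ is a plane graph. For large $Y$, it lies in the topological disc
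\[
\set{(x,y)\ :\ 1\le x\le k,\ \ \min_{s}h_s(x)\le y\le Y}.
\]
By \eqref{eq: lowest}, the points $p_1,\ldots,p_k$ lie on the lower boundary of this disc, in this order.

\section{Choosing the Edge Lengths: Proof of Sufficiency}\label{sec: lengths}

We first realize $D$ with weights that may be negative. For an edge from $u=(x,y)$ to $v=(x',y')$, let
\[
w(u,v)=\begin{cases} y'-y & \text{if it is a curve edge,}\\ 0 & \text{if it is a vertical edge.}\end{cases}
\]
For each terminal $r$, define a potential on the vertices by
\[
f_r(x,y)=D(r,k)+\max\set{h_r(x),\,y}.
\]
By \eqref{eq: lowest}, for all $r,t\in T$,
\begin{equation}\label{eq: boundary}
f_r(p_t)=D(r,k)+h_r(t)=D(r,t).
\end{equation}

\begin{claim}\label{clm: potential}
For every terminal $r$ and every edge $(u,v)$, we have $f_r(v)\le f_r(u)+w(u,v)$.
\end{claim}
\begin{proof}
Along a vertical edge, $x$ is fixed and $y$ decreases, so $f_r$ does not increase. On the curve $\gamma_s$,
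\[
f_r(x,y)=D(r,k)+y+(h_r(x)-h_s(x))^+.
\]
Along an edge $(u,v)$ of $\gamma_s$, the term $y$ changes by $w(u,v)$, and by Lemma~\ref{lem: depth} the last term does not increase.
\end{proof}

\paragraph{The distances are correct.}
Let $s,t\in T$. Summing Claim~\ref{clm: potential} with $r=s$ along any path from $p_s$ to $p_t$, and using \eqref{eq: boundary}, we see that the path has weight at least $f_s(p_t)-f_s(p_s)=D(s,t)$. On the other hand, by \eqref{eq: lowest} there is a path that follows $\gamma_s$ from $p_s$ to $(t,h_s(t))$ and then descends vertically to $p_t$. Its weight is $h_s(t)-h_s(s)=D(s,t)$.

\paragraph{Making the lengths nonnegative.}
Let $f=\min_{r}f_r$, and give each edge $(u,v)$ the length
\[
\ell(u,v)=w(u,v)+f(u)-f(v).
\]
Taking the minimum over $r$ on both sides of Claim~\ref{clm: potential} gives $\ell(u,v)\ge 0$. By \eqref{eq: boundary}, $f(p_t)=\min_r D(r,t)=0$ for every terminal $t$, so the length of any path between terminals equals its weight. Therefore $G$, with the lengths $\ell$, realizes $D$.

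\section{Bounding the Size by \texorpdfstring{$2|T|^2$}{2|T|\textasciicircum 2}}

Fix terminals $r\ne s$. By Lemma~\ref{lem: depth}, the set $\set{x: h_r(x)>h_s(x)}$ is an interval, possibly empty. At a crossing of a piece of $\gamma_r$ with a piece of $\gamma_s$, the function $h_r-h_s$ changes sign, so the $x$-coordinate of the crossing is an endpoint of this interval. Each pair of curves thus creates at most two crossings, and
\[
|V(G)|\le k^2+2\binom{k}{2}\le 2k^2.
\]

To compute $G$, we compare every pair of curves over every interval $[i,i+1]$, sort the $O(k)$ vertices on each curve and each vertical line, and evaluate the $k$ potentials at each vertex. This takes $O(k^3)$ operations, and the proof of Theorem~\ref{thm: main} is complete. \qed

\medskip
A standard dimension count shows that the exponent $2$ is optimal, as it is for undirected graphs \cite{CO20}.

\begin{observation}\label{obs: lower}
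For some Monge quasi-metric on $k$ terminals, every planar directed graph that realizes it has at least $k(k-1)/6$ vertices.
\end{observation}
\begin{proof}
The Euclidean distances between $k$ points on a circle satisfy all triangle and Monge inequalities on distinct terminals strictly. So the Monge quasi-metrics contain a nonempty open subset of $\mathbb{R}^{k(k-1)}$. If we fix a graph with $m$ edges and a shortest path for each ordered pair of terminals, then the distances are linear in the edge lengths, and so lie in a subspace of dimension at most $m$. Countably many proper subspaces cannot cover a nonempty open set, so some Monge quasi-metric requires $k(k-1)$ edges. Finally, a planar directed graph on $n$ vertices has at most $6n$ edges once loops and redundant parallel edges are removed.
\end{proof}

\section{Allowing Infinite Distances}\label{sec: infinite}

Suppose now that $D$ may take the value $+\infty$. The proof of necessity still applies, since \eqref{eq: monge} is trivial when its left side is infinite. For sufficiency, we reduce to the finite case.

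Let $M$ be larger than the sum of all finite values of $D$. Place the terminals on a circle in the order $\sigma$, and form a graph $K$ on $T$ whose edges are drawn as chords and may cross. It has an edge $(s,t)$ of length $D(s,t)$ whenever $0<D(s,t)<+\infty$, and \emph{extra} edges of length $M$ in both directions between circularly consecutive terminals. Then $D'=\dist_K$ is a finite quasi-metric. An $s$-$t$ path in $K$ has length at least $M$ if it uses an extra edge, and at least $D(s,t)$ otherwise. So $D'=D$ wherever $D$ is finite, and $D'\ge M$ elsewhere.

\begin{claim}
$D'$ has the Monge property with respect to $\sigma$.
\end{claim}
\begin{proof}
Let $a,b,c,d$ appear in this order, and take a shortest $a$-$c$ path $P$ and a shortest $b$-$d$ path $Q$ in $K$. If they share a vertex, we exchange their suffixes there. Otherwise, an edge $(u,v)$ of $P$ crosses an edge $(u',v')$ of $Q$. Extra edges cross nothing, so \eqref{eq: monge} gives
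\[
D(u,v')+D(u',v)\le D(u,v)+D(u',v')<+\infty,
\]
and we exchange the suffixes by using the edges $(u,v'),(u',v)$ in place of $(u,v),(u',v')$. In both cases we obtain an $a$-$d$ walk and a $b$-$c$ walk of total length at most $D'(a,c)+D'(b,d)$.
\end{proof}

Realize $D'$ by Theorem~\ref{thm: main}. Keep one shortest $s$-$t$ path for each pair with $D(s,t)<+\infty$, and delete all other edges. These pairs still have distance $D(s,t)$. The remaining edges have total length less than $M$, so they contain no $s$-$t$ path when $D'(s,t)\ge M$, that is, when $D(s,t)=+\infty$. Hence the remaining instance realizes $D$, and it has at most $2k^2$ vertices.

\end{document}
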